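\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Damped anisotropic 3D Navier-Stokes equations]
{Stochastic damped 3D Navier-Stokes equations with anisotropic viscosity: finite energy solutions and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
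We consider the Navier-Stokes equations in $\RR^3$ with horizontal viscosity, a Brinkman-Forchheimer term $a|u|^{2\alpha}u$ and a multiplicative noise which may depend on the horizontal gradient. Either $\alpha>1$, or $\alpha=1$ and $a$ exceeds an explicit constant. Global martingale solutions are shown to exist for all square integrable initial data, with no vertical regularity. Every solution satisfies the energy equality and propagates $H^{0,s}$ regularity for $0\le s\le1$. For data in $H^{0,1}$ the solution is unique in the energy class, under the usual parabolicity condition and without moment assumptions. The exponent $1$ is optimal: uniqueness in law fails for a datum which belongs to $H^s$ for every $s<1$ and a smooth Lipschitz noise driven by one Brownian motion.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
In several models of geophysical fluids the vertical viscosity is neglected, which leads to the system
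\[
\partial_tu-\nu\Delta_hu+u\cdot\nabla u+\nabla\pi=0,\qquad \dv u=0,\qquad \Delta_h=\partial_1^2+\partial_2^2 .
\]
Its energy estimate gives no compactness in the variable $x_3$, so Leray's construction of weak solutions does not apply. The classical theory therefore asks for vertical regularity of the initial condition. Local well posedness holds in the anisotropic space $H^{0,s}$ for $s>\frac12$ by \cite{CDGG} and \cite{If}; see \cite{Pa} for a critical Besov space. With full viscosity, adding a Brinkman-Forchheimer term $a|u|^{2\alpha}u$ gives global well posedness if $\alpha>1$, or if $\alpha=1$ and $a\nu$ is large enough; see \cite{KZ} and \cite{HR}.

This paper deals with the equation which has both features, together with a random force:
\begin{equation}\label{eq}
\partial_tu-\nu\Delta_hu+u\cdot\nabla u+a|u|^{2\alpha}u+\nabla\pi=\s(t,u)\dot W,\qquad \dv u=0
\end{equation}
on $[0,T]\times\RR^3$, where $\nu>0$, $a>0$ and $\alpha\ge1$.

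For $\s=0$ and $\alpha>1$, H.~Bessaih, S.~Trabelsi and H.~Zorgati \cite{BTZ} proved global well posedness in $H^{0,1}$, and announced an extension to $H^{0,1/2}$. J.~Benameur and M.~Ltifi \cite{BL} treated a cubic damping with an extra logarithm, again in $H^{0,1}$. They noted that for $\alpha=\nu=1$ their estimate does not close when $a<8$. The closest work is that of H.~Bessaih and A.~Millet \cite{BM}. Their Theorem 3.2 gives existence and uniqueness for \eqref{eq} if $\alpha>1$ and $u_0\in L^4(\Omega;H^{0,1})$. The coefficient $\s$ is Lipschitz in $L^2$ and has linear growth in $H^{0,1}$. It may depend on $\nabla_hu$, with a Lipschitz constant $L_2<2\nu$ and a growth constant $\tilde K_2<2\nu/21$.

We keep this class of coefficients and determine how much vertical regularity is needed. Put $\kappa=\max(L_2,\tilde K_2)$. We only assume that $\kappa<2\nu$, and we allow the critical exponent $\alpha=1$ when $a(2\nu-\kappa)>49/6$.

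\emph{Existence requires no vertical regularity.} Theorem \ref{th_wp} provides a global martingale solution for every initial law on the space of divergence free $L^2$ fields. To our knowledge this is new even for $\s=0$. Every finite energy solution is continuous in $L^2$, satisfies the energy equality and keeps the $H^{0,s}$ regularity of its initial value, $0\le s\le1$. For $u_0\in H^{0,1}$ the solution is unique among all finite energy solutions, and no moment of $u_0$ is needed.

\emph{Uniqueness requires one full vertical derivative.} In view of \cite{If} and of the announcement in \cite{BTZ}, one might expect uniqueness for $s>\frac12$. Theorem \ref{th_nu} shows that, for the coefficients of \cite{BM}, it fails for every $s<1$. The noise in the example is smooth, does not depend on the gradient and is driven by a single Brownian motion.

The existence proof rests on an estimate for the energy carried by the vertical scales below $\e$, with constants independent of $\e$. It comes from an exact formula for the energy flux through the filter $(1-\e^2\partial_3^2)^{-1}$, a one dimensional version of Germano's differential filter \cite{Ge}. For smooth fields and $\e\to0$, it reduces to the $H^{0,1}$ estimate of \cite{BTZ}. Propagating a weak modulus of continuity to gain compactness is a known strategy for compressible fluids \cite{BJ}. The noise is handled by nonlinear interpolation, as in \cite{Ta}. The limit of the diffusion coefficient is identified by combining compactness and monotonicity, in the spirit of \cite{RSZ}. Energy equalities for the undamped anisotropic equations are studied in \cite{DW} and \cite{YWW}, and we claim no novelty for the vanishing of the flux in the class $L^4$.

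The counterexample is inspired by the system $dX=Y\,dt$, $dY=|X|^s\,dW$, which has nontrivial solutions starting from the origin when $s<1$; see \cite{GLMNS}. In our setting $Y$ is a vertical velocity and $X$ is the displacement which it causes. Displacing a profile of regularity $H^s$ by $X$ changes it by about $|X|^s$ in $L^2$. Unlike the examples of \cite{HZZ1} and \cite{HZZ2} for the isotropic equations, ours involves neither convex integration nor an additional force.

We do not settle the case $\alpha<1$, the case $\alpha=1$ with $a\nu$ small, or uniqueness for $\s=0$ and $s<1$. The large deviations and the fourth moment bounds of \cite{BM} are not revisited.

Section \ref{s2} contains the functional setting, the flux estimate and the assumptions on the noise. Existence, regularity and uniqueness are proved in section \ref{s3}. The counterexample is built in section \ref{s4}.

\section{The functional setting}\label{s2}
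\subsection{Notations}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\RR^3)$. We set $\nabla_h=(\partial_1,\partial_2)$ and $\dv_hu=\partial_1u_1+\partial_2u_2$. Let $H$ be the space of divergence free fields in $L^2$, and $P_{\rm div}$ the projection on $H$. Let $\tilde H^{s,s'}$ be the space of $u\in H$ such that
\[
\|u\|_{s,s'}^2:=\int_{\RR^3}(1+\xi_1^2+\xi_2^2)^s(1+\xi_3^2)^{s'}|\hat u(\xi)|^2d\xi<\infty .
\]
Put $\cV=H\cap H^3(\RR^3)^3$, and fix an orthonormal basis $(\psi_j)$ of $H$ whose span is a dense subspace of $\cV$.

Let $p=2\alpha+2$ and $g(y)=|y|^{2\alpha}y$. Expanding both sides shows that
\begin{equation}\label{mono}
(g(y)-g(y'))\cdot(y-y')\ge\tfrac12\big(|y|^{2\alpha}+|y'|^{2\alpha}\big)|y-y'|^2\ge c\,|y-y'|^p .
\end{equation}
Since $p\ge4$, we also have $\|u\|_{L^4}^4\le\|u\|^2+\|u\|_{L^p}^p$. For $u\in\tilde H^{1,0}\cap L^p$ and $\psi\in H^1\cap L^p$, set
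\begin{align*}
\langle F(u),\psi\rangle&=-\nu(\nabla_hu,\nabla_h\psi)+\int u\otimes u:\nabla\psi\,dx-a\int g(u)\cdot\psi\,dx,\\
\cD(u)&=\nu\|\nabla_hu\|^2+a\|u\|_{L^p}^p ,
\end{align*}
where $u\otimes u:\nabla\psi=\sum_{i,j}u_iu_j\partial_i\psi_j$. The Sobolev embeddings give
\begin{equation}\label{Fbound}
|\langle F(u),\psi\rangle|\le C\big(\|u\|+\|u\|^2+\|u\|_{L^p}^{p-1}\big)\|\psi\|_{H^3}.
\end{equation}
The energy space $X$ consists of the measurable maps $u:[0,T]\to H$ such that
\[
\cN(u):=\esssup_{t\le T}\|u(t)\|^2+\int_0^T\big(\|\nabla_hu\|^2+\|u\|_{L^p}^p\big)dt<\infty .
\]
If $u\in X$, then $F(u)\in L^{p/(p-1)}(0,T;\cV^*)$ by \eqref{Fbound}.

\subsection{The non linear terms and the vertical filter}
For $\e\in(0,1]$ let $J_\e=(1-\e^2\partial_3^2)^{-1}$. To a field $u$ we associate
\[
U=J_\e u,\qquad q=\e\partial_3U,\qquad r=u-U=-\e\partial_3q .
\]
These are convolutions of $u$ in $x_3$ with measures of total variation at most $2$. They are divergence free if $u$ is. Define
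\begin{equation}\label{Eeps}
E_\e(u)=(u,u-J_\e u)=\|r\|^2+\|q\|^2=\int\frac{\e^2\xi_3^2}{1+\e^2\xi_3^2}|\hat u|^2d\xi .
\end{equation}
Minimizing at each frequency, we also find
\begin{equation}\label{Kfunct}
E_\e(u)=\min_h\big\{\|u-h\|^2+\e^2\|\partial_3h\|^2\big\}.
\end{equation}
Note that $E_\e(u)\to0$ as $\e\to0$ for every $u\in L^2$. The energy flux through the filter is
\[
N_\e(u)=\int u\otimes u:\nabla J_\e u\,dx .
\]
The next lemma bounds it without any vertical derivative of $u$.

\begin{lemma}\label{lem_flux}
For $u\in\tilde H^{1,0}\cap L^4$,
\begin{equation}\label{flux}
|N_\e(u)|\le\tfrac72\,\|\nabla_hr\|\,\big\||U||r|\big\|+4\,\|\nabla_hq\|\,\big\||U||q|\big\| .
\end{equation}
\end{lemma}
\begin{proof}
Both sides are continuous on $\tilde H^{1,0}\cap L^4$, so we may assume that $u$ belongs to all the Sobolev spaces. We sum over repeated indices. Since $\int u_iU_j\partial_iU_j=0$,
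\[
N_\e(u)=\int r_ir_j\partial_iU_j+\int U_ir_j\partial_iU_j .
\]
In the last integral write $r_j=-\e\partial_3q_j$ and integrate by parts in $x_3$. As $\int U_iq_j\partial_iq_j=0$, we obtain
\begin{equation}\label{exact}
N_\e(u)=\int(r_ir_j+q_iq_j)\,\partial_iU_j .
\end{equation}

Consider the terms with $i=3$. Incompressibility gives $q_3=-\e\dv_hU$ and $r_3=\e\dv_hq$. Moreover $\partial_3U=q/\e$ and $r\cdot q=-\frac\e2\partial_3|q|^2$. Hence these terms add up to
\begin{align*}
\int(\dv_hq)\,r\cdot q-\int(\dv_hU)|q|^2
=-\frac12\int(\dv_hr)|q|^2+2\sum_{i\le2}\int U_i\,q\cdot\partial_iq .
\end{align*}
We have
\[
\int|q|^4=\e\int|q|^2q\cdot\partial_3U=\int\big(|q|^2r+2(q\cdot r)q\big)\cdot U\le3\int|q|^2|r||U|,
\]
so that $\|q\|_{L^4}^2\le3\||U||r|\|$. By Plancherel's identity $\|\dv_hf\|\le\|\nabla_hf\|$. The terms with $i=3$ are therefore bounded by
\[
\tfrac32\|\nabla_hr\|\,\||U||r|\|+2\|\nabla_hq\|\,\||U||q|\| .
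\]

For $f=r$ or $f=q$, an integration by parts gives
\[
\Big|\sum_{i\le2}\int f_if_j\partial_iU_j\Big|
=\Big|\int(\dv_hf)\,f\cdot U+\sum_{i\le2}\int f_i\,\partial_if\cdot U\Big|\le2\|\nabla_hf\|\,\||U||f|\| .
\]
Adding these bounds yields \eqref{flux}.
\end{proof}

The damping controls the flux at every scale.

\begin{lemma}\label{lem_coer}
Let $\beta>0$. Suppose that $\alpha>1$, or that $\alpha=1$ and $a\beta\ge49/6$. There is a constant $C$ such that for all $\e\in(0,1]$ and $u\in\tilde H^{1,0}\cap L^p$,
\begin{equation}\label{coer}
-2\cD(u)-2\langle F(u),J_\e u\rangle\le-(2\nu-\beta)E_\e(\nabla_hu)+CE_\e(u).
\end{equation}
\end{lemma}
\begin{proof}
Let $G^2=E_\e(\nabla_hu)=\|\nabla_hr\|^2+\|\nabla_hq\|^2$ and $D=\int g(u)\cdot r$. The left hand side of \eqref{coer} equals $-2\nu G^2-2aD-2N_\e(u)$. An integration by parts in $x_3$ gives
\[
D=\int(g(u)-g(U))\cdot r+\int g'(U)q\cdot q,\qquad g'(U)q\cdot q\ge|U|^{2\alpha}|q|^2 .
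\]

If $\alpha>1$, then \eqref{mono} implies $D\ge\frac12\int|U|^{2\alpha}(|r|^2+|q|^2)$. By \eqref{flux},
\[
2|N_\e(u)|\le\beta G^2+\frac{16}\beta\int|U|^2(|r|^2+|q|^2).
\]
We conclude with the inequality $\frac{16}\beta|U|^2\le a|U|^{2\alpha}+C$.

If $\alpha=1$, then
\[
(g(U+r)-g(U))\cdot r=|U|^2|r|^2-\tfrac14(U\cdot r)^2+\big(\tfrac32U\cdot r+|r|^2\big)^2\ge\tfrac34|U|^2|r|^2 .
\]
Thus $D\ge\frac34\||U||r|\|^2+\||U||q|\|^2$, and \eqref{flux} gives $N_\e(u)^2\le\frac{49}3G^2D$. Therefore $2|N_\e(u)|\le\frac{49}{6a}G^2+2aD$.
\end{proof}

To justify energy identities we use $S=S_{\e,\delta}=J_\e e^{\delta\Delta}$, $\delta>0$. This is a non negative self-adjoint contraction of $H$, and $S^{1/2}$ maps $\cV^*$ to $H$.

\begin{lemma}\label{lem_lim}
For $u\in\tilde H^{1,0}\cap L^p$,
\[
\lim_{\delta\to0}\langle F(u),S_{\e,\delta}u\rangle=\langle F(u),J_\e u\rangle,\qquad
\lim_{\e\to0}\langle F(u),J_\e u\rangle=-\cD(u).
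\]
Both convergences are dominated by $C(\|u\|_{1,0}^2+\|u\|_{L^p}^p)$, where $C$ depends on $\e$ in the first one only.
\end{lemma}
\begin{proof}
The first claim holds because $J_\e u\in H^1\cap L^p$. For the second one, note that $J_\e u\to u$ in $\tilde H^{1,0}\cap L^p$, and that $|N_\e(u)|\le CE_\e(\nabla_hu)^{1/2}\|u\|_{L^4}^2$ by \eqref{flux}.
\end{proof}

The following compactness lemma will be used both for random and for deterministic sequences.

\begin{lemma}\label{lem_comp}
Let $u_n$ be random elements of $X$ such that
\begin{equation}\label{unif}
\sup_n\EE\,\cN(u_n)<\infty,\qquad\lim_{\e\to0}\sup_n\EE\int_0^TE_\e(u_n)\,dt=0 .
\end{equation}
Suppose that each coordinate $(u_n,\psi_j)$ converges a.s.\ in $L^2(0,T)$. Then the limits are the coordinates of some $u$ with $\EE\,\cN(u)<\infty$. For every $t\le T$ and $\psi\in\cV$, we have $\int_0^t\langle F(u_n),\psi\rangle ds\to\int_0^t\langle F(u),\psi\rangle ds$ in probability.
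\end{lemma}
\begin{proof}
The first claim follows from weak lower semicontinuity and Fatou's lemma. Comparing symbols, we have
\[
\|f-e^{\e^2\Delta}f\|^2\le\e^2\|\nabla_hf\|^2+2E_\e(f).
\]
For any ball $B$, the operator $1_Be^{\e^2\Delta}$ is compact on $H$. So $e^{\e^2\Delta}(u_n-u)\to0$ in $L^2((0,T)\times B)$ in probability, for fixed $\e$. By \eqref{unif}, $u_n\to u$ in $L^2((0,T)\times B)$ in probability. By interpolation the same holds in $L^{p-1}((0,T)\times B)$. This proves the last claim for $\psi\in C_c^\infty$, not necessarily divergence free. The general case follows from \eqref{Fbound} by density.
\end{proof}

\subsection{The random force}
Let $W$ be a cylindrical Wiener process on a separable Hilbert space $H_0$. We identify it with a sequence of independent Brownian motions. Let $\cL$ be the space of Hilbert-Schmidt operators from $H_0$ to $H$, with norm $|\cdot|_\cL$. The coefficient $\s:[0,T]\times\tilde H^{1,0}\to\cL$ is measurable.

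\smallskip
\noindent{\bf Condition (C).} There are constants $K,\kappa\ge0$ such that for all $t\in[0,T]$:

{\bf (i)} $|\s(t,0)|_\cL^2\le K$, and for $u,v\in\tilde H^{1,0}$,
\[
|\s(t,u)-\s(t,v)|_\cL^2\le K\|u-v\|^2+\kappa\|\nabla_h(u-v)\|^2 ;
\]

{\bf (ii)} for $u\in\tilde H^{1,1}$,
\[
|\partial_3\s(t,u)|_\cL^2\le K\big(1+\|u\|_{0,1}^2+\|\nabla_hu\|^2\big)+\kappa\|\nabla_h\partial_3u\|^2 .
\]

\noindent{\bf Condition (D).} We have $\kappa<2\nu$. Furthermore, either $\alpha>1$, or $\alpha=1$ and $a(2\nu-\kappa)>49/6$.

\smallskip
A coefficient which satisfies condition (C) of \cite{BM} extends by continuity from $\tilde H^{1,1}$ to $\tilde H^{1,0}$. The extension satisfies the above condition {\bf (C)} with $\kappa=\max(L_2,\tilde K_2)$. The restriction $\kappa<2\nu$ is the usual parabolicity condition: for $\s(u)=\sqrt\kappa\,\partial_1u$, a random translation of $x_1$ removes the noise and changes $\nu\partial_1^2$ into $(\nu-\kappa/2)\partial_1^2$.

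For $\Phi\in\cL$, let $E_\e(\Phi)$ be the sum of $E_\e(\Phi h)$ over the vectors $h$ of an orthonormal basis of $H_0$.

\begin{lemma}\label{lem_noise}
Under {\bf (C)}, for $u\in\tilde H^{1,0}$ and $\e\in(0,1]$,
\[
E_\e(\s(t,u))\le\kappa E_\e(\nabla_hu)+KE_\e(u)+K\e^2\big(1+\|u\|_{1,0}^2\big).
\]
\end{lemma}
\begin{proof}
Since $U\in\tilde H^{1,1}$, \eqref{Kfunct} and {\bf (C)} give
\begin{align*}
E_\e(\s(t,u))&\le|\s(t,u)-\s(t,U)|_\cL^2+\e^2|\partial_3\s(t,U)|_\cL^2\\
&\le K(\|r\|^2+\|q\|^2)+\kappa(\|\nabla_hr\|^2+\|\nabla_hq\|^2)+K\e^2(1+\|U\|_{1,0}^2).
\end{align*}
It remains to use \eqref{Eeps}.
\end{proof}

\begin{defn}
A martingale solution of \eqref{eq} consists of a filtered probability space, a cylindrical Wiener process $W$ for this filtration, and an adapted process $u$ with the following properties. Almost surely, $u$ is weakly continuous in $H$, belongs to $X$, and satisfies
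\[
u(t)=u(0)+\int_0^tF(u(s))\,ds+\int_0^t\s(s,u(s))\,dW(s)\quad\mbox{in }\cV^*,\quad t\in[0,T].
\]
\end{defn}

\section{Existence, regularity and uniqueness of global solutions}\label{s3}
We assume {\bf (C)} and {\bf (D)} throughout this section. Constants depend only on $\nu,a,\alpha,K,\kappa$ and $T$, unless otherwise stated.

\subsection{Galerkin approximation and a priori estimates}
Let $P_n$ be the Fourier projection on $\{|\xi|\le n\}$. On the Hilbert space $P_nH$ consider
\begin{equation}\label{gal}
du_n=P_nF(u_n)\,dt+P_n\s(t,u_n)\,dW,\qquad u_n(0)=P_nu_0 .
\end{equation}
By Bernstein's inequalities the coefficients are Lipschitz on bounded sets. Hence there is a unique maximal solution. The next estimates hold for this solution, and also for \emph{every} martingale solution of \eqref{eq}.

\begin{prop}\label{prop_apriori}
Let $u$ be a martingale solution and $u_0=u(0)$. Almost surely, $u\in C([0,T];H)$ and for all $t$,
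\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\cD(u)\,ds=\|u_0\|^2+\int_0^t|\s(s,u)|_\cL^2\,ds+2\int_0^t(u,\s(s,u)\,dW).
\end{equation}
If $\EE\|u_0\|^2<\infty$, then for all $\e\in(0,1]$,
\begin{gather}
\EE\,\cN(u)\le C\big(1+\EE\|u_0\|^2\big),\label{ap1}\\
\EE\Big[\sup_{t\le T}E_\e(u(t))+\int_0^TE_\e(\nabla_hu)\,dt\Big]\le C\,\EE E_\e(u_0)+C\e^2\big(1+\EE\|u_0\|^2\big).\label{ap2}
\end{gather}
The solution of \eqref{gal} is global and satisfies \eqref{ap1} and \eqref{ap2} uniformly in $n$.
\end{prop}
\begin{proof}
Write $\s$ for $\s(s,u(s))$. It\^o's formula for the $H$-valued semimartingale $S^{1/2}u$ gives
\begin{align}\label{itoS}
(Su(t),u(t))={}&(Su_0,u_0)+\int_0^t\big[2\langle F(u),Su\rangle+|S^{1/2}\s|_\cL^2\big]ds\nonumber\\
&+2\int_0^t(Su,\s\,dW).
\end{align}
Let $\delta\to0$ and then $\e\to0$. The drift converges by Lemma \ref{lem_lim}. The stochastic integrals converge in probability, uniformly in $t$, by dominated convergence. We obtain first \eqref{itoS} with $S=J_\e$, and then \eqref{energy}. In particular $t\mapsto\|u(t)\|$ is continuous. Together with weak continuity, this gives $u\in C([0,T];H)$.

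Choose $\beta<2\nu-\kappa$ for which Lemma \ref{lem_coer} applies. Subtract \eqref{itoS} with $S=J_\e$ from \eqref{energy}. By Lemmas \ref{lem_coer} and \ref{lem_noise}, the processes
\[
Y=E_\e(u),\qquad Z=E_\e(\nabla_hu),\qquad f=\e^2(1+\|u\|_{1,0}^2)
\]
satisfy, for some $c>0$,
\begin{equation}\label{abstract}
dY+cZ\,dt\le C(Y+f)\,dt+dm,\qquad d\langle m\rangle\le CY(Y+Z+f)\,dt .
\end{equation}
Here $m=2\int(u-J_\e u,\s\,dW)$, and we used $d\langle m\rangle\le4E_\e(u)E_\e(\s)\,dt$.

For any $\kappa'\in(\kappa,2\nu)$, {\bf (C)(i)} gives $|\s|_\cL^2\le C(1+\|u\|^2)+\kappa'\|\nabla_hu\|^2$. So by \eqref{energy}, the inequalities \eqref{abstract} also hold for $Y=\|u\|^2$, $Z=\|\nabla_hu\|^2+\|u\|_{L^p}^p$ and $f=1$.

Now \eqref{abstract} implies
\begin{equation}\label{gron}
\EE\sup_{t\le T}Y+\EE\int_0^TZ\,dt\le C\Big(\EE Y(0)+\EE\int_0^Tf\,dt\Big).
\end{equation}
Indeed, after localization, taking expected values and using Gronwall's lemma bounds $\EE\int_0^T(Y+Z)\,dt$ by the right hand side. The Burkholder-Davis-Gundy inequality then gives
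\[
\EE\sup|m|\le\tfrac12\EE\sup Y+C\,\EE\int_0^T(Y+Z+f)\,dt,
\]
and \eqref{gron} follows. The second choice of $(Y,Z,f)$ yields \eqref{ap1}. The first one then yields \eqref{ap2}.

The projection $P_n$ commutes with $J_\e$ and does not increase $\|\cdot\|$ or $E_\e$. So the same computations apply to \eqref{gal} up to the explosion time, and they rule out explosion.
\end{proof}

\subsection{Passing to the limit}
The next proposition is stated in a form which also covers its use in section \ref{s4}.

\begin{prop}\label{prop_limit}
Let $\mu$ be a probability on $H$ with a finite second moment. Suppose that one of the following holds.

{\rm (a)} $u_n$ solves \eqref{gal}, where $u_0$ has law $\mu$. In this case put $\s_n=P_n\s$.

{\rm (b)} $u_n$ is a martingale solution with initial law $\mu$ and coefficient $\s_n$. The $\s_n$ satisfy {\bf (C)} with the constants $K,\kappa$, and $\s_n(t,v)\to\s(t,v)$ in $\cL$ for all $(t,v)$.

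Then a subsequence of $(u_n)$ converges in law in $L^2(0,T;H)$ to a martingale solution of \eqref{eq} with initial law $\mu$.
\end{prop}
\begin{proof}
Let $W_n$ be the noise driving $u_n$, and let $u_{0,n}$ be the initial variable of law $\mu$. Write $u_n=y_n+M_n$, where $M_n=\int_0^\cdot\s_n(s,u_n)\,dW_n$. Since $\int E_\e\,d\mu\to0$, Proposition \ref{prop_apriori} gives \eqref{unif}. It also bounds $\EE\|M_n(T)\|^2$ and $\EE\sup_t\|y_n(t)\|^2$.

\smallskip
\noindent{\bf Step 1: Extraction of a limit.}
By \eqref{Fbound}, each sequence $(y_n,\psi_j)$ is tight in $C([0,T])$. The martingale property gives
\[
\EE\int_0^{T-h}\|M_n(t+h)-M_n(t)\|^2dt\le h\,\EE\|M_n(T)\|^2 .
\]
Hence $(M_n,\psi_j)$ is bounded in $L^2(\Omega;H^{1/4}(0,T))$, and so it is tight in $L^2(0,T)$. Thus
\[
\Xi_n=\big(u_{0,n},\,W_n,\,((y_n,\psi_j))_j,\,((M_n,\psi_j))_j\big)
\]
is tight in the Polish space $H\times C([0,T])^{\mathbb N}\times C([0,T])^{\mathbb N}\times L^2(0,T)^{\mathbb N}$. By Skorokhod's theorem we may assume, along a subsequence, that $\Xi_n$ converges a.s.\ to some $\Xi$. Each $u_n$ still solves its equation, for the filtration generated by $\Xi_n$.

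By Fatou's lemma, $\Xi$ consists of $u_0$, $W$ and the coordinates of two $H$-valued processes $y$ and $M$, with $\EE\sup_t\|y\|^2<\infty$. Let $u=y+M$. Lemma \ref{lem_comp} shows that $\EE\,\cN(u)<\infty$ and
\[
y(t)=u_0+\int_0^tF(u)\,ds .
\]
In case (a) we also use here that $P_n\psi\to\psi$ in $\cV$.

After a further extraction, there is a set $\mathcal T\subset(0,T)$ of full measure such that, for $t\in\mathcal T$, the coordinates of $M_n(t)$ converge a.s.\ to those of $M(t)$. Hence $M_n(t)\to M(t)$ and $u_n(t)\to u(t)$ weakly in $L^2(\Omega;H)$ for $t\in\mathcal T$. Likewise $\nabla_hu_n\to\nabla_hu$ weakly in $L^2$, and $u_n\to u$ weakly in $L^p$, on $\Omega\times(0,T)\times\RR^3$.

Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the restrictions $\Xi|_{[0,t]}$. Test the increments of $W_n$ and $M_n$ against bounded continuous functions of the past of $\Xi_n$, and let $n\to\infty$. This shows that $W$ is an $(\mathcal F_t)$-Wiener process. It also shows that $M$ agrees, for a.e.\ $t$, with a square integrable c\`adl\`ag martingale such that $\EE[M(t)\,|\,u_0]=0$. We use this version and shrink $\mathcal T$ accordingly. At this stage $M$ is not known to be continuous.

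\smallskip
\noindent{\bf Step 2: Energy balance of the limit.}
Since $S^{1/2}y$ is absolutely continuous in $H$, integration by parts gives
\begin{align*}
(Su(t),u(t))={}&(SM(t),M(t))+(Su_0,u_0+2M(0))\\
&+2\int_0^t\langle F(u),Su\rangle\,ds+2\int_0^t(Sy,dM).
\end{align*}
The last term is a martingale, because $\sup_t\|y\|$ and $M(T)$ are square integrable. Take expected values, and let $\delta\to0$ and then $\e\to0$. By Lemma \ref{lem_lim},
\begin{equation}\label{meanenergy}
\EE\|u(t)\|^2+2\EE\int_0^t\cD(u)\,ds=\EE\|u_0\|^2+\EE\|M(t)\|^2 .
\end{equation}
The same identity holds for $u_n$ and $M_n$, and $\EE\|u_n(0)\|^2\to\EE\|u_0\|^2$. Set
\[
a_n(t)=\EE\|u_n(t)-u(t)\|^2,\qquad b_n(t)=\EE\int_0^t\|\nabla_h(u_n-u)\|^2ds .
\]
Subtract the two identities, and use the weak convergences of Step 1 and the lower semicontinuity of the $L^p$ norm. For $t\in\mathcal T$ we get
\begin{equation}\label{defect}
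a_n(t)+2\nu b_n(t)\le\EE\|M_n(t)-M(t)\|^2+o(1).
\end{equation}

\smallskip
\noindent{\bf Step 3: Identification of the martingale.}
Let $I=\int_0^\cdot\s(s,u)\,dW$ and $\Delta_n(t)=\EE\int_0^t|\s_n(s,u_n)-\s(s,u)|_\cL^2ds$. We claim that
\begin{equation}\label{claim}
\EE\|M_n(t)-I(t)\|^2\le\Delta_n(t)+o(1).
\end{equation}
Given $\eta>0$, approximate $\s(\cdot,u)$ within $\eta$ in $L^2(\Omega\times(0,T);\cL)$ by a step process
\[
h=\sum_i1_{(s_i,s_{i+1}]}\,h_i(\Xi|_{[0,s_i]}).
\]
Here the $h_i$ are bounded continuous functions, and $h$ involves finitely many of the Brownian motions. Let $h^n$ be the same expression with $\Xi_n$ in place of $\Xi$. Then $h^n\to h$ in $L^2(\Omega\times(0,T);\cL)$. Also $\int_0^th^ndW_n\to\int_0^th\,dW$ in $L^2(\Omega;H)$, since these finite sums converge a.s.\ and have bounded fourth moments. The It\^o isometries for $W_n$ and for $W$ give
\[
\big(\EE\|M_n(t)-I(t)\|^2\big)^{1/2}\le\Delta_n(t)^{1/2}+2\eta+o(1).
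\]
As $\Delta_n$ is bounded, \eqref{claim} follows.

By weak convergence, for $t\in\mathcal T$ the left hand side of \eqref{claim} equals
\[
\EE\|M_n(t)-M(t)\|^2+\EE\|M(t)-I(t)\|^2+o(1).
\]
By dominated convergence, $\s_n(\cdot,u)\to\s(\cdot,u)$ in $L^2(\Omega\times(0,T);\cL)$. So {\bf (C)(i)} gives $\Delta_n(t)\le K\int_0^ta_n\,ds+\kappa b_n(t)+o(1)$. Combining these facts with \eqref{defect}, we obtain
\[
a_n(t)+(2\nu-\kappa)b_n(t)+\EE\|M(t)-I(t)\|^2\le K\int_0^ta_n\,ds+o(1),\qquad t\in\mathcal T .
\]
The functions $a_n$ are uniformly bounded. Fatou's and Gronwall's lemmas thus imply that $\limsup_na_n(t)=0$ and $M(t)=I(t)$ a.s., for $t\in\mathcal T$. Hence $u_n\to u$ in $L^2(\Omega\times(0,T);H)$. The version $y+I$ of $u$ is continuous in $\cV^*$ and bounded in $H$. It is therefore weakly continuous in $H$, and it is the required solution.
\end{proof}

\subsection{The existence and uniqueness theorem}

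\begin{theorem}\label{th_wp}
Assume {\bf (C)} and {\bf (D)}.

{\rm (i)} For every probability $\mu$ on $H$, equation \eqref{eq} has a martingale solution with initial law $\mu$.

{\rm (ii)} Every martingale solution belongs a.s.\ to $C([0,T];H)$ and satisfies \eqref{energy}. If $s\in[0,1]$ and $u(0)\in\tilde H^{0,s}$ a.s., then $u\in L^\infty(0,T;\tilde H^{0,s})\cap L^2(0,T;\tilde H^{1,s})$ a.s., and
\begin{equation}\label{Hs}
\EE\Big[\sup_{t\le T}\|u(t)\|_{0,s}^2+\int_0^T\big(\|u\|_{1,s}^2+\|u\|_{L^p}^p\big)dt\Big]\le C_s\big(1+\EE\|u(0)\|_{0,s}^2\big).
\end{equation}

{\rm (iii)} Given any stochastic basis, any $W$ and any $\mathcal F_0$-measurable $u_0$ with values in $\tilde H^{0,1}$, there is exactly one solution with $u(0)=u_0$.
\end{theorem}

In particular, for $\s=0$ and every $u_0\in H$, there is a global weak solution satisfying the energy equality, provided that $\alpha>1$, or $\alpha=1$ and $a\nu>49/12$.

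\begin{proof}
{\bf Step 1: Existence.} If $\mu$ has a finite second moment, apply Proposition \ref{prop_limit}(a). In general, write $\mu$ as a countable mixture of laws with bounded support. Then take the corresponding mixture of solutions, the index being $\mathcal F_0$-measurable.

\smallskip
\noindent{\bf Step 2: Vertical regularity.} For $s=0$, \eqref{Hs} is \eqref{ap1}. For $0<s<1$, \eqref{Eeps} shows that $\|v\|_{0,s}^2$ is equivalent to
\[
\|v\|^2+\int_0^1E_\e(v)\,\e^{-1-2s}d\e .
\]
So \eqref{Hs} follows by integrating \eqref{ap2} against $\e^{-1-2s}d\e$. For $s=1$, divide \eqref{ap2} by $\e^2$ and use that $\e^{-2}E_\e(v)$ increases to $\|\partial_3v\|^2$ as $\e\downarrow0$. The almost sure statement follows by conditioning on the events $\{\|u(0)\|_{0,s}\le n\}\in\mathcal F_0$.

\smallskip
\noindent{\bf Step 3: Uniqueness.} The argument is now that of \cite{BTZ} and \cite{BM}. Let $u,v$ be two solutions with the same $W$ and the same initial value in $\tilde H^{0,1}$, and let $w=u-v$. By Step 2, both belong a.s.\ to $L^2(0,T;\tilde H^{1,1})\subset L^2(0,T;H^1)$. So we may let $\delta\to0$ in It\^o's formula for $(e^{\delta\Delta}w,w)$. By \eqref{mono} and {\bf (C)(i)},
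\[
d\|w\|^2+(2\nu-\kappa)\|\nabla_hw\|^2dt\le\Big(K\|w\|^2+2\Big|\int(w\cdot\nabla v)\cdot w\Big|\Big)dt+dm
\]
for a continuous local martingale $m$.

Use mixed norms, with the vertical variable outside. The two dimensional Ladyzhenskaya inequality and the one dimensional Agmon inequality give
\[
\|f\|_{L^2_vL^4_h}^2\le C\|f\|\,\|\nabla_hf\|,\qquad\|f\|_{L^\infty_vL^2_h}^2\le2\|f\|\,\|\partial_3f\| .
\]
Since $\partial_3w_3=-\dv_hw$, we deduce
\begin{align*}
\Big|\int(w\cdot\nabla v)\cdot w\Big|&\le\|\nabla_hv\|_{L^\infty_vL^2_h}\|w\|_{L^2_vL^4_h}^2+\|w_3\|_{L^\infty_vL^2_h}\|\partial_3v\|_{L^2_vL^4_h}\|w\|_{L^2_vL^4_h}\\
&\le C\|v\|_{1,1}\|w\|\,\|\nabla_hw\| .
\end{align*}
For $C$ large, the process $\exp\big(-C\int_0^t(1+\|v\|_{1,1}^2)ds\big)\|w(t)\|^2$ is thus a non negative local supermartingale starting from $0$. Hence $w=0$.

By the Yamada-Watanabe theorem in the general form of \cite{Ku}, weak existence and pathwise uniqueness imply that the solution is an adapted measurable function of $(u_0,W)$. This proves (iii).
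\end{proof}

\section{Non uniqueness below one vertical derivative}\label{s4}
We show that $\tilde H^{0,1}$ cannot be replaced by any $\tilde H^{0,s}$ with $s<1$ in Theorem \ref{th_wp}(iii). In this section $W$ is a real Brownian motion, so that $\cL=H$.

\begin{theorem}\label{th_nu}
Let $T>0$. Suppose that $\alpha>1$, or that $\alpha=1$ and $a\nu>49/12$. There exist a deterministic $u_0\in H$, which belongs to $H^s(\RR^3)$ for every $s<1$, and a coefficient $\s:[0,T]\times H\to H$ with the following properties.

{\rm (i)} For every integer $\ell$, the map $\s$ is bounded and globally Lipschitz from $[0,T]\times H$ to $H^\ell(\RR^3)$. In particular {\bf (C)} holds with $\kappa=0$.

{\rm (ii)} There is a deterministic $\bar u$ with $\bar u(0)=u_0$ which solves \eqref{eq} on every stochastic basis.

{\rm (iii)} There is a martingale solution $u$ with $u(0)=u_0$ such that $\PP(u=\bar u\mbox{ on }[0,t])=0$ for every $t\in(0,T]$.

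Hence pathwise uniqueness and uniqueness in law both fail.
\end{theorem}

By Theorem \ref{th_wp}, both solutions satisfy the energy equality and \eqref{Hs} for every $s<1$.

The initial condition will be a sum of distant blocks which oscillate in $x_3$. Each block amplifies a small random input. The coefficient $\s$ feeds the output of block $k+1$ into block $k$.

\subsection{Amplification by one block}
Fix a nonzero real Schwartz function $\varphi$ whose Fourier transform is supported in the unit ball. Put
\[
b=(-\partial_2\varphi,\partial_1\varphi,0),\qquad\phi=c\,\operatorname{curl}\operatorname{curl}(0,0,|b|^2).
\]
Then $\phi_3=-c\Delta_h|b|^2$, so we can choose $c>0$ such that $\int\phi_3|b|^2=2$. The field $\phi$ is divergence free, and its spectrum lies in the ball of radius $2$.

We say that $(\lambda,A,R,\tau)$ is \emph{admissible} if
\begin{equation}\label{adm}
\lambda\ge6,\qquad R\ge1,\qquad0<\tau\le1,\qquad R/\lambda\le A\le1,\qquad\lambda A^{5/4}\le\tau^2 .
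\end{equation}
This implies $A\le A^{1/4}\le\tau^2$. Define the divergence free fields
\[
v=A\,b\cos(\lambda x_3),\qquad e=b\sin(\lambda x_3).
\]
The next two lemmas are deterministic. In them $X$ and $\cN$ refer to the interval $[0,\tau]$.

\begin{lemma}\label{lem_block}
There is a constant $C_0$, depending only on $\nu,a,\alpha,\varphi$, with the following property. Let $(\lambda,A,R,\tau)$ be admissible, and let $m\in C([0,\tau])$ with $|m|\le R/\lambda$. If $u\in X$ is weakly continuous and
\[
u(t)=v+m(t)\phi+\int_0^tF(u)\,ds,\qquad t\le\tau,
\]
then
\begin{equation}\label{block}
\sup_{t\le\tau}\Big|(u(t),e)-\lambda A\int_0^tm\,ds\Big|\le C_0AR^2\tau^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $Z$ be either $m\phi$ or $v+m\phi$, and let $z=u-Z$. Then $\partial_tz=F(u)$, so that
\[
\tfrac{d}{dt}(Sz,z)=2\langle F(u),Su\rangle-2\langle F(u),SZ\rangle .
\]
Apply Lemma \ref{lem_lim}, and note that $\int u\otimes u:\nabla Z=(u\cdot\nabla Z,z)$. We get
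\begin{align}\label{relative}
\tfrac12\|z(t)\|^2&+\int_0^t\Big[\nu\|\nabla_hz\|^2+a\int(g(u)-g(Z))\cdot z\,dx\Big]ds\nonumber\\
&=\tfrac12\|z(0)\|^2+\int_0^t(h_Z,z)\,ds,
\end{align}
where $h_Z=\nu\Delta_hZ-ag(Z)-u\cdot\nabla Z$.

\smallskip
\noindent{\bf Step 1: Energy.} Take $Z=m\phi$, so that $z(0)=v$. As $|m|\le A\le1$, we have $\|h_Z\|\le CA(1+\|z\|)$. By \eqref{relative}, \eqref{mono} and Gronwall's lemma, $\cN(z)\le CA^2$. Hence
\begin{equation}\label{st1}
\cN(u)+\cN(w)\le CA^2,\qquad\mbox{where }w:=u-v-m\phi .
\end{equation}

\smallskip
\noindent{\bf Step 2: The vertical component.} We have $w(0)=0$ and
\[
\partial_tw-\nu\Delta_hw=\nu\Delta_h(v+m\phi)+f,\qquad f=-P_{\rm div}\big(\dv(u\otimes u)+ag(u)\big).
\]
Since $L^1\subset H^{-2}$ and $|g(u)|\le|u|^2+|u|^p$, \eqref{st1} gives $\int_0^\tau\|f\|_{H^{-3}}ds\le CA^2$. As $v_3=0$, Duhamel's formula reads $w_3=\zeta+\zeta'$, with
\[
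\zeta(t)=\int_0^te^{\nu(t-s)\Delta_h}f_3\,ds,\qquad\zeta'(t)=\nu\int_0^tm(s)\,e^{\nu(t-s)\Delta_h}\Delta_h\phi_3\,ds .
\]
Thus $\|\zeta(t)\|_{H^{-3}}\le CA^2$ and $\|\zeta'(t)\|_{H^1}\le CR\tau/\lambda\le CA$.

Incompressibility gives $\|w_3\|_{H^1}\le C\|w\|_{1,0}$. So $\int_0^\tau\|\zeta\|_{H^1}^2ds\le CA^2$ by \eqref{st1}. The inequality $\|\zeta\|\le\|\zeta\|_{H^{-3}}^{1/4}\|\zeta\|_{H^1}^{3/4}$ and \eqref{adm} now yield $\int_0^\tau\|\zeta\|ds\le CA^{5/4}\le C\tau^2/\lambda$. Therefore
\begin{equation}\label{st2}
\int_0^\tau\|w_3\|\,ds\le CR\tau^2/\lambda,\qquad\int_0^\tau\|u_3\|\,ds\le CR\tau/\lambda .
\end{equation}

\smallskip
\noindent{\bf Step 3: The full remainder.} Take $Z=v+m\phi$, so that $z=w$. We have $\|\nabla_hZ\|_{L^\infty}\le CA$ and $\|\partial_3Z\|_{L^\infty}\le C\lambda A$. Hence $\|h_Z\|\le CA+C\lambda A\|u_3\|$. By \eqref{relative} and \eqref{st2},
\begin{equation}\label{st3}
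\sup_{t\le\tau}\|w(t)\|\le2\int_0^\tau\|h_Z\|\,ds\le CAR\tau .
\end{equation}

\smallskip
\noindent{\bf Step 4: The output.} Since $\lambda\ge6$, the conditions on the spectra imply that $v$ and $\phi$ are orthogonal to $e$ and to $\Delta_he$. They also imply
\[
\int\phi_3\,\phi\cdot b\cos(\lambda x_3)=0,\qquad\int\phi_3\,v\cdot b\cos(\lambda x_3)=\frac A2\int\phi_3|b|^2=A .
\]
Thus $(u(t),e)=\int_0^t\langle F(u),e\rangle ds$, and
\[
\langle F(u),e\rangle=\nu(w,\Delta_he)+\lambda\int u_3\,u\cdot b\cos(\lambda x_3)+O\big(\|u\|^2+\|u\|_{L^p}^p\big).
\]
Write $u_3u=w_3u+m\phi_3(v+m\phi+w)$. Then
\[
|\langle F(u),e\rangle-\lambda Am|\le C\big(\|w\|+\lambda\|w_3\|\|u\|+\lambda|m|\|w\|+\|u\|^2+\|u\|_{L^p}^p\big).
\]
By \eqref{st1}, \eqref{st2} and \eqref{st3}, the time integral of the right hand side is at most $C(AR^2\tau^2+A^2)$. Since $A\le\tau^2$, this proves \eqref{block}.
\end{proof}

The conclusion survives distant perturbations, even large ones. Set
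\[
\cN_*(u)=\cN(u)+\int\|u\|_{0,1/2}^2\,dt .
\]

\begin{lemma}\label{lem_far}
Fix admissible parameters, a number $L>0$, and a compact set $\mathcal C\subset C([0,\tau])$ of functions bounded by $R/\lambda$. There is $\eta>0$ with the following property. Let $m\in\mathcal C$, and let $u$ be weakly continuous with $\cN_*(u)\le L$. Suppose that for all $t\le\tau$,
\begin{gather*}
u(t)=v+m(t)\phi+\int_0^tF(u)\,ds+\Gamma(t),\\
\|\Gamma(t)\|\le L,\qquad\|\Gamma(t)\|_{L^2(|x|<1/\eta)}\le\eta .
\end{gather*}
Then \eqref{block} holds with $2C_0$ in place of $C_0$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $(u_n,m_n,\Gamma_n)$ with $\eta=1/n$. Along a subsequence, $m_n\to m\in\mathcal C$ uniformly. For every $\psi\in H$, $(\Gamma_n(t),\psi)\to0$ uniformly in $t$. By \eqref{Fbound} and Ascoli's theorem, a further subsequence satisfies $(u_n(t),\psi)\to(u(t),\psi)$ uniformly in $t$, for all $\psi\in H$ and some weakly continuous $u$.

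Since $E_\e(f)\le\e\|f\|_{0,1/2}^2$, Lemma \ref{lem_comp} applies. It shows that $(u,m)$ satisfies the assumptions of Lemma \ref{lem_block}. But the left hand side of \eqref{block} for $(u,m)$ is at least $2C_0AR^2\tau^2$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th_nu}}
\mbox{}

\noindent{\bf Step 1: The data.} For $k\ge k_0$, where $k_0$ is large, set
\begin{gather*}
t_k=2^{-k^2},\qquad I_k=[t_k,2t_k],\qquad\tau_k=2t_{k-1},\\
\lambda_k=2^{k^4},\qquad\rho_k=\lambda_k^{-1}t_k^{-1/2},\qquad A_k=\lambda_{k-1}^{-1}t_{k-1}^{-2}.
\end{gather*}
Then $A_k=\lambda_k^{-1+o(1)}$, so $\sum_kA_k\lambda_k^s<\infty$ for every $s<1$. Choose $k_0$ so large that $\sum_{k\ge k_0}A_k\le1$ and that, for all $k\ge k_0$, we have $\tau_k\le T$, the parameters $(\lambda_k,A_k,k,\tau_k)$ are admissible, and
\begin{equation}\label{scales}
2C_0A_kk^2\tau_k^2\le\rho_{k-1},\qquad\frac{A_kt_{k-1}}{2k^2}\ge3\rho_{k-1},\qquad4kt_k\le\frac{t_{k-1}}{2k^2}.
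\end{equation}
This is possible because $A_kt_{k-1}^2=t_{k-1}^{1/2}\rho_{k-1}$ and $t_k/t_{k-1}=2^{1-2k}$.

Let $z_k$ be horizontal vectors, to be chosen in Step 2. Put
\[
v_k=A_kb(x-z_k)\cos(\lambda_kx_3),\quad e_k=b(x-z_k)\sin(\lambda_kx_3),\quad\phi_k=\phi(x-z_k).
\]
Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi^2=1$. Fix a smooth $\theta:\RR\to[0,1]$ which vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. Define
\begin{equation}\label{example}
u_0=\sum_{k\ge k_0}v_k,\qquad\s(t,u)=\sum_{k\ge k_0}\rho_k\,\chi\Big(\frac t{t_k}\Big)\,\theta\Big(\frac{(u,e_{k+1})}{\rho_k}\Big)\,\phi_k .
\end{equation}
Then $u_0\in H^s$ for all $s<1$. The intervals $I_k$ are disjoint, so at most one term of $\s$ is nonzero at each time. Since $\rho_k/t_k$ is bounded, (i) follows.

For $N>k_0$, let $\s^N$ be obtained from $\s$ by replacing $\theta$ with $1$ in the term $k=N$. Then $\s^N\to\s$ uniformly. All these coefficients satisfy {\bf (C)} with $\kappa=0$ and with a constant $K$ which depends neither on $N$ nor on $(z_k)$.

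\smallskip
\noindent{\bf Step 2: Placing the blocks.} Consider any solution $u$ starting from $u_0$, with coefficient $\s^N$ or $0$. Its stochastic integral has the form $\sum_jm_j(t)\phi_j$, where the $m_j$ are real martingales with $\EE m_j(T)^2\le\rho_j^2t_j=\lambda_j^{-2}$. By \eqref{Hs} and Doob's inequality,
\begin{equation}\label{C1}
\EE\,Q\le C_1,\qquad\mbox{where }Q:=\cN_*(u)+\sum_j\sup_t|m_j(t)| .
\end{equation}
The constant $C_1$ depends neither on $N$ nor on $(z_k)$.

Let $\bar m_k(t)=\rho_k\int_0^t\chi(s/t_k)\,dW(s)$. For $t\ge2t_k$ this process equals a centered Gaussian variable $\xi_k$ of variance $\lambda_k^{-2}$. By Doob's inequality and tightness, there is a compact set $\mathcal C_k\subset C([0,\tau_k])$ of functions bounded by $k/\lambda_k$ such that
\[
0\in\mathcal C_k,\qquad\PP(\bar m_k\notin\mathcal C_k)\le2k^{-2}.
\]
Let $\eta_k$ be given by Lemma \ref{lem_far} for the parameters $(\lambda_k,A_k,k,\tau_k)$, the set $\mathcal C_k$ and
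\[
L=(1+C_1k^2)(1+\|b\|+\|\phi\|).
\]
Choose an increasing sequence $d_k>1/\eta_k$ such that
\[
(1+C_1k^2)\,\big\||b|+|\phi|\big\|_{L^2(|x|>d_k-1/\eta_k)}\le\eta_k .
\]
Put $z_k=(d_{k_0}+\dots+d_k,0,0)$. Then $|z_j-z_k|\ge d_k$ for $j\ne k$.

Suppose that $Q\le C_1k^2$ and $m_k\in\mathcal C_k$. After translation by $z_k$, Lemma \ref{lem_far} applies to $u$ with $\Gamma=\sum_{j\ne k}(v_j+m_j\phi_j)$. By the first inequality in \eqref{scales}, we obtain
\begin{equation}\label{output}
\Big|(u(t),e_k)-\lambda_kA_k\int_0^tm_k\,ds\Big|\le\rho_{k-1},\qquad t\le\tau_k .
\end{equation}

\smallskip
\noindent{\bf Step 3: The deterministic solution.} By Theorem \ref{th_wp} with zero noise, there is a deterministic solution $\bar u$ of $\partial_t\bar u=F(\bar u)$ with $\bar u(0)=u_0$. For this solution all the $m_j$ vanish and $Q\le C_1$. So \eqref{output} gives
\begin{equation}\label{quiet}
|(\bar u(t),e_k)|\le\rho_{k-1}\qquad\mbox{for }t\in I_{k-1},\ k>k_0 .
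\end{equation}
Hence $\s(t,\bar u(t))=0$ for all $t$, which proves (ii).

\smallskip
\noindent{\bf Step 4: The cascade.} Let $u^N$ be a martingale solution with coefficient $\s^N$ and initial value $u_0$, given by Theorem \ref{th_wp}. On its probability space consider the events
\[
G_k=\big\{Q\le C_1k^2,\ \ \bar m_k\in\mathcal C_k,\ \ |\xi_k|\ge k^{-2}\lambda_k^{-1}\big\}.
\]
By \eqref{C1}, the choice of $\mathcal C_k$ and the bound on the Gaussian density, $\PP(G_k^c)\le4k^{-2}$.

Let $k_0<k\le N$, and work on $G_k\cap\{m_k=\bar m_k\}$. For $t\in I_{k-1}$, the last inequality in \eqref{scales} gives
\[
\Big|\int_0^tm_k\,ds\Big|\ge t|\xi_k|-\frac{4kt_k}{\lambda_k}\ge\frac{t_{k-1}}{2k^2\lambda_k}.
\]
Then \eqref{output} and the second inequality in \eqref{scales} imply
\begin{equation}\label{loud}
|(u^N(t),e_k)|\ge2\rho_{k-1}\qquad\mbox{for all }t\in I_{k-1}.
\end{equation}
Consequently the factor $\theta$ in the term $k-1$ of \eqref{example} equals $1$ throughout $I_{k-1}$. The integrands of $m_{k-1}$ and $\bar m_{k-1}$ thus coincide. By the local property of stochastic integrals, $m_{k-1}=\bar m_{k-1}$ a.s.\ on the event considered.

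By the definition of $\s^N$, we have $m_N=\bar m_N$. A downward induction now shows that \eqref{loud} holds a.s.\ on $G_k\cap\dots\cap G_N$. This event has probability at least $1-4/(k-1)$.

\smallskip
\noindent{\bf Step 5: Conclusion.} By Proposition \ref{prop_limit}(b), a subsequence of $(u^N)$ converges in law in $L^2(0,T;H)$ to a martingale solution $u$ with coefficient $\s$ and initial value $u_0$. The set
\[
\mathcal A_k=\big\{f\in L^2(0,T;H):\ |(f(t),e_k)|\ge2\rho_{k-1}\mbox{ for a.e. }t\in I_{k-1}\big\}
\]
is closed. Hence $\PP(u\in\mathcal A_k)\ge1-4/(k-1)$ for every $k>k_0$. By \eqref{quiet}, an element of $\mathcal A_k$ differs from $\bar u$ on $I_{k-1}$. For any $t>0$, we have $I_{k-1}\subset[0,t]$ when $k$ is large. Letting $k\to\infty$ proves (iii).\hfill$\Box$

\end{document}
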